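\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}

\begin{document}

\title{A Proof of Generic Criticality in Random Competitive Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Zipf's law arises without tuning in the stochastic Lotka-Volterra model of $Q$ competing species with immigration. The couplings are independent and have a tail heavier than exponential, for example log-normal, and the carrying capacity is $\kappa Q$. For every strength of competition, disorder and immigration, the entropy of the steady-state presence-absence patterns equals their energy over the whole range from $0$ to $Q\ln 2$, up to $O(Q\ln\kappa/\kappa)$. No hidden input or structured connectivity is assumed. At the neutral point of the same model, where detailed balance holds, the law fails.
\end{abstract}
\maketitle

Can a network with no built-in structure and no fluctuating input look critical whatever its parameters? Activity patterns in many biological systems follow Zipf's law, and this has been read as a sign of a nearby critical point~\cite{mora,tkacik}. A pattern of probability $p$ is given the energy $E=-\ln p$ and the entropy $S=\ln{\cal N}(p)$, where ${\cal N}(p)$ counts the patterns more probable than $p$. Zipf's law says that the extensive parts of $S$ and $E$ are equal. Kessler and Levine~\cite{kl} found power laws for ${\cal N}(p)$, with exponents approaching one, in simulations of networks with purely suppressive couplings. They argued that no tuning is involved.

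One route to the law is to couple the units to a hidden variable with a broad distribution~\cite{schwab,aitchison}, and models of this kind also account for scaling in neural recordings~\cite{liu}. Ngampruetikorn, Nemenman and Schwab~\cite{nns} showed that a collective oscillation can take the place of the hidden variable. Other work explains why fitted models tend to lie near critical points~\cite{carcamo}. None of these derives Zipf's law from the dynamics of a random competitive network. There the evidence has, to our knowledge, remained numerical.

Here we give such a derivation, directly from the birth, death and immigration rates. The exponent is exactly one in the limit of large populations, and the law holds for all competition strengths and at all energy densities. The mechanism is that almost any state can be led, at a very small cost in log-probability, to one in which a clique of weakly competing species dominates the rest. Communities organized as cliques were studied in Ref.~\cite{cliques}, and the division into a few dominant and many rare species in Ref.~\cite{mallmin}. The mass of our clique acts as a hidden variable in the sense of Ref.~\cite{schwab}. What we prove is that the network generates this variable itself, and that all of its values are almost equally cheap.

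{\bf Competitive Lotka-Volterra Model} We use the island model of Refs.~\cite{ks,kl}. The abundance $n_i$ of species $i=1,\ldots,Q$ rises by one at rate $n_i+\lambda$ and falls by one at rate $n_id_i$, where
\begin{equation}
d_i=(An)_i/K,\quad A_{ii}=1,\quad A_{ij}=Cc_{ij}\ \ (i\ne j).
\end{equation}
The $c_{ij}\ge0$ are independent and identically distributed, with mean one and standard deviation $\sigma$. We use two conditions on their law.

(H1) All moments are finite, and the support contains the interval $[0,1]$.

(H2) $\Pr(c>y)\ge\exp(-y^{1/16})$ for all large $y$.

\noindent The log-normal law meets both for every $\sigma>0$. The Gamma law used in Ref.~\cite{kl} meets (H1) only. As in the size scaling of that paper, we take $K=\kappa Q$.

A snapshot defines a pattern $\xi\in\{0,1\}^Q$, with $\xi_i=1$ if $n_i\ge n_*$. The threshold $n_*\ge1$ is arbitrary and can be used to discard transient species. Let $p(\xi)$ be the steady-state probability of $\xi$ for a given matrix $A$, and let $S(E)=\ln{\cal N}(e^{-E})$.

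{\it Theorem. Fix $C>0$, $\lambda>0$, $n_*$ and $s\in(0,\ln2]$. There are constants $B$ and $\kappa_0$, depending only on these four numbers, with the following property. For every law obeying (H1) and (H2), and every fixed $\kappa\ge\kappa_0$,
\begin{equation}
s-B\,\frac{\ln\kappa}{\kappa}\le\frac{S(sQ)}{Q}\le s
\label{main}
\end{equation}
with probability tending to one over $A$ as $Q\to\infty$.

Under (H1) alone, Eq.~(\ref{main}) holds for the distribution of patterns on an initially empty island at any fixed time $t\ge t_f$, where $t_f=O(\kappa\ln\kappa)$.}

Thus $S(E)=E$ to leading order when $Q\to\infty$ and then $\kappa\to\infty$. A specific heat peak follows. The sum $\sum_\xi p(\xi)^\beta$ is at least ${\cal N}(e^{-sQ})e^{-\beta sQ}$. It is at most $2^{Q(1-\beta)}$ for $0<\beta<1$, and at most one for $\beta\ge1$. Taking $s=\ln2$ or $s\to0$ gives, in the same limit,
\begin{equation}
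\frac1Q\ln\sum_\xi p(\xi)^\beta\to\max(1-\beta,0)\ln2 .
\end{equation}
By convexity, the specific heat per species tends to a delta function of weight $\ln2$ at unit temperature, for every $C$, $\sigma$ and $\lambda$.

The upper bound in Eq.~(\ref{main}) is just ${\cal N}(p)\le1/p$. We turn to the lower bound. Write
\begin{equation}
\ell=\ln Q,\qquad\epsilon=\lambda/\kappa,\qquad\Delta=\epsilon\ln(1/\epsilon),
\end{equation}
with $\epsilon$ small. For a nonnegative vector $x$, $X$ denotes its sum. The symbol $o(1)$ refers to $Q\to\infty$ with everything else fixed, and $\gamma$ is a positive constant, independent of $Q$, that may change from line to line.

{\bf Random Couplings} We first collect properties of $A$ that hold with probability tending to one. Consider an average of at least $Q^{1/3}$ independent variables with bounded moments of all orders. By Markov's inequality for a high even moment, it deviates from its mean by a fixed amount with probability $o(Q^{-2})$. We can therefore control $Q^2$ such averages at once.

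(M1) {\it All entries of $A$ are at most $Q^{1/10}$, and all column sums are at most $2CQ$.} This follows from (H1) and the remark just made.

(M2) {\it Let $w=\lceil\ell^2\rceil$. Uniformly over $x\ge0$ with $\|x\|_\infty\le X/w$, we have $x^{\rm T}Ax\ge(C-o(1))X^2$.} To see this, take any $w$ rows and $w$ columns. They meet in $N\ge w(w-1)$ off-diagonal entries. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, the mean of these entries is below $C-\delta$ with probability at most $\exp(-\gamma N\delta^2)$. For $\delta=\ell^{-1/3}$ this outweighs the $Q^{2w}$ choices of rows and columns. Finally, $x/X$ is a mixture of uniform distributions on sets of size $w$.

(M3) {\it Under (H2), each set $V_i=\{j\ne i:A_{ij}\ge\ell^{15}\}$ is nonempty, and the average of $A_{ji'}$ over $j\in V_i$ is at most $2C$, for all $i$ and $i'$.} Indeed, (H2) gives $\Pr(A_{ij}\ge\ell^{15})\ge Q^{-1/2}$, so all $|V_i|\ge Q^{1/3}$. The set $V_i$ depends only on row $i$, while the averaged entries lie in other rows.

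Next fix $a\in(0,C)$ and an integer $k$, and split the species into blocks of size $k$. Call a block a {\it clique} if all of its internal off-diagonal entries lie within $1/k$ of $a$. By (H1), a positive fraction of the blocks are cliques. Put $b_{ij}=A_{ij}-C$ and $X_0=1+8/C$.

(M4) {\it For every $\nu\ge0$ with $\|\nu\|_1\le X_0+1$ and $\|\nu\|_\infty\le\ell^{-2}$ there is a clique $J$ such that
\begin{equation}
\sum_{i\notin J}\nu_i\Big(\Big|\sum_{j\in J}b_{ij}z_j\Big|+\Big|\sum_{j\in J}b_{ji}z_j\Big|\Big)\le\gamma k^{-1/4}
\label{quasi}
\end{equation}
for all $z\in[0,1/k]^J$, with $\gamma$ independent of $k$.}

We use the four-cycle count familiar from quasi-random graphs~\cite{cgw}. Let $G_{jj'}=\sum_{i\notin J}\nu_ib_{ij}b_{ij'}$ and
\begin{equation}
\Gamma=\frac1{k^2}\sum_{j,j'\in J}G_{jj'}^2
=\sum_{i,i'\notin J}\nu_i\nu_{i'}\Big(\frac1k\sum_{j\in J}b_{ij}b_{i'j}\Big)^2 .
\end{equation}
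By the Cauchy-Schwarz inequality, the square of the first half of Eq.~(\ref{quasi}) is at most $\|\nu\|_1z^{\rm T}Gz\le\|\nu\|_1\Gamma^{1/2}$. The last squared bracket has mean $(C\sigma)^4/k$ for $i\ne i'$, and bounded mean for $i=i'$. It does not involve $\nu$, and it is independent of the entries that make $J$ a clique. Its averages over all cliques are therefore controlled for all pairs $i,i'$ at once. Hence the average of $\Gamma$ over cliques is at most $2(C\sigma)^4\|\nu\|_1^2/k+O(\ell^{-2})$, for every $\nu$. The same is true for the transposed matrix. Some clique makes both quantities $O(1/k)$, which proves (M4).

Property (M2) also bounds the total population. Set $x=n/K$. Entries $x_i>2$ contribute at least $2x_i$ each to $x^{\rm T}Ax$ through the diagonal. If the other entries have sum $X'\ge2w$, they contribute at least $CX'^2/2\ge2X'$. So $x^{\rm T}Ax\ge2X-4w$ always, and the drift of $X$ obeys
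\begin{equation}
X+\epsilon-x^{\rm T}Ax\le4w+\epsilon-X .
\end{equation}
By the Foster-Lyapunov criterion~\cite{meyn}, the irreducible chain has a unique steady state, with $\langle X\rangle\le4w+\epsilon$. In particular,
\begin{equation}
\Pr(X\le\ell^3)\ge1/2 .
\label{apriori}
\end{equation}

{\bf Steering the Dynamics} We bound probabilities from below by a change of measure, as is usual for large deviations~\cite{fw}. Fix a time $t_f$ and an initial state $n(0)$ with $X\le\ell^3$. Choose extra immigration rates $h_i(t)\ge0$ with $\sum_ih_i\le1$. From now on $x(t)$ is the solution of
\begin{equation}
\dot x_i=x_i(1-m_i)+\lambda/K+h_i,\qquad m=Ax,
\label{ode}
\end{equation}
with $x(0)=n(0)/K$. Define a {\it reference process} in which the species are independent: $n_i$ rises at rate $n_i+\lambda+Kh_i(t)$ and falls at rate $n_im_i(t)$. Its means are exactly $\bar n_i=Kx_i(t)$. Let $R$ be its relative entropy with respect to the true process on $[0,t_f]$.

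{\it Lemma. Uniformly over such initial states and controls,
\begin{align}
R\le{}&K\int\sum_ih_i\ln(1+2h_i/x_i)\,dt\nonumber\\
&+O(\ell)\int\sum_i\min(Kh_i,h_i/x_i)\,dt+o(Q).
\label{cost}
\end{align}}

To prove this, put $\psi(u,v)=u\ln(u/v)-u+v$. Girsanov's formula for jump processes~\cite{kipnis} gives $R$ as the time integral of
\begin{equation}
\sum_i\big\langle\psi(n_i+\lambda+Kh_i,n_i+\lambda)+n_i\psi(m_i,d_i)\big\rangle,
\end{equation}
with averages taken in the reference process.

In that process $n_i$ is a sum of independent families, founded by the initial individuals and by Poisson immigrants. For unit birth rate and any time-dependent death rate, the size $F$ of a family of age $t$, given $F>0$, is geometric with mean at most $e^t$~\cite{kendall}. Hence $\langle F^2\rangle$ and $\langle F^3\rangle$ are at most $\gamma\langle F\rangle$. The second and third cumulants of $n_i$ are then at most $\gamma\bar n_i$, and
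\begin{equation}
\langle n_i(n_i-\bar n_i)^2\rangle\le\gamma\bar n_i(1+\bar n_i).
\end{equation}

The birth term is at most $Kh_i\ln[1+Kh_i/(n_i+\lambda)]$. When $n_i\ge\bar n_i/2$ the logarithm is at most $\ln(1+2h_i/x_i)$. Otherwise it is $O(\ell)$, and this case has probability at most $\min(1,\gamma/\bar n_i)$. This gives the two integrals in Eq.~(\ref{cost}).

In the death term, $d_i\ge1/K$ whenever $n_i\ge1$. Also $X(t)=O(\ell^3)$, so $m_i\le Q$ by (M1). We have $\psi(m,d)\le(m-d)^2/d$ in general, and $\psi(m,d)\le m\ln(Km)$ for $1/K\le d<m/2$. Together these give $\psi(m_i,d_i)\le O(\ell)(m_i-d_i)^2/m_i$. By independence and (M1),
\begin{align}
\langle n_i(d_i-m_i)^2\rangle
&\le\frac{\gamma\bar n_i}{K^2}\Big(1+\bar n_i+\sum_{j\ne i}A_{ij}^2\bar n_j\Big)\nonumber\\
&\le\gamma m_i\big(1/K+x_i+Q^{1/10}x_i\big).
\end{align}
The death terms thus total $O(\ell^4Q^{1/10})=o(Q)$, and the lemma is proved.

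We call the first integral in Eq.~(\ref{cost}) the {\it cost}. Twice we shall apply a {\it pulse}, meaning a constant $h$ for one unit of time. Measure $t$ from the start of the pulse, and put
\begin{equation}
\nu'_i=x_i(0)+\lambda/K+h_i,\qquad D_j=e\,(A\nu')_j .
\end{equation}
During the pulse $x_i\le e\nu'_i$, so $m_j\le D_j$ and $\dot x_j\ge h_j-D_jx_j$. It follows that
\begin{equation}
x_j(t)\ge\frac{h_jt}{1+D_j},\qquad{\rm cost}\le\sum_jh_j(3+D_j).
\label{pulse}
\end{equation}
The second bound uses $\int_0^1\ln[3(1+D)/t]\,dt\le3+D$.

{\bf Removing the Dominant Species} The initial state may be a community that resists invasion. We remove it during $0\le t\le1$. The set $U$ of species with $x_i(0)>\ell^{-3}$ has at most $\ell^6$ members. For each $i\in U$, add a pulse of total rate $\ell^{-10}$, spread evenly over $V_i$. Then $\sum_jh_j\le\ell^{-4}$ and $\|\nu'\|_1\le2\ell^3$.

By (M3), the average of $D_j$ over each $V_i$ is $O(\ell^3)$. The cost is therefore $O(1/\ell)$, and the second term in Eq.~(\ref{cost}) is $O(K\ell^{-3})$. This stage contributes $o(Q)$ to $R$. By Eq.~(\ref{pulse}) and Jensen's inequality, each $i\in U$ suffers a death rate
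\begin{equation}
m_i(t)\ge\ell^{15}\sum_{j\in V_i}x_j(t)\ge\gamma\ell^2t .
\end{equation}
Its initial population is thus reduced by a factor $e^{1-\gamma\ell^2/2}$, and new immigrants add only $O(\ell^{-4})$ to $x_i$. All other species obey $x_i\le e\nu'_i$. Hence $\|x(1)\|_\infty=O(\ell^{-3})$.

For $1\le t\le2$ we set $h=0$. The bound on $\|x\|_\infty$ persists. Whenever $X\ge X_0$, (M2) gives
\begin{equation}
\dot X\le X+\epsilon-CX^2/2\le-CX^2/4 ,
\end{equation}
and so $X(2)\le X_0$. The vector $\nu_i=x_i(2)+\lambda/K$ now meets the conditions of (M4).

{\bf Growing a Clique} Choose a target death rate $d$ in a compact interval $I\subset(1,\infty)$, and set $a=C/d$. Let $J$ be the clique supplied by (M4), and write
\begin{equation}
Z=\sum_{j\in J}x_j,\qquad Y=\sum_{i\notin J}x_i .
\end{equation}
From here on, the constants in bounds that involve $\epsilon$ depend only on $C$, $\lambda$, $n_*$ and $I$. The time $t_f$ will depend only on these and $\epsilon$. We can therefore choose $k$ large after $t_f$, and let $Q\to\infty$ last.

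For $2\le t\le3$, apply a pulse $h_j=\epsilon^2/k$ to each $j\in J$. By Eq.~(\ref{quasi}) with $z_j=1/k$, the average of $D_j$ over $J$ is bounded by a constant that depends only on $C$. By Eq.~(\ref{pulse}), the cost is $O(\epsilon^2)$ and $1/Z(3)=O(\epsilon^{-2})$. Also $Y(3)\le e(X_0+1)$.

Now define
\begin{equation}
g=\frac{1-1/d}{4},\qquad y_0=\frac gC,\qquad Z_1=\frac{1+d}{2C},
\end{equation}
so that $aZ_1=1-2g$ and $CZ_1\ge1+2g$. For $t\ge3$ we apply, on $J$ only,
\begin{equation}
h_j=ux_j,\qquad u=\max\big[4\epsilon/y_0-(C-a)Z,\,0\big].
\end{equation}
For small $\epsilon$ we have $u\le1$, and $u=0$ when $Z\ge Z_1$. The cost per unit time is at most $2Zu^2=O(\epsilon^3)$.

Up to time $t_f$ we have $x_i\le e^{t_f}\nu_i$ outside $J$, and $x_j\le e^{2t_f}/k$ inside $J$. These bounds let us replace the couplings by their typical values:

(i) By Eq.~(\ref{quasi}), each of the two cross terms between $J$ and its complement in $x^{\rm T}Ax$ differs from $CZY$ by at most $\gamma e^{3t_f}k^{-1/4}$.

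(ii) The term internal to $J$ differs from $aZ^2$ by at most $(2+a)e^{4t_f}/k$.

(iii) By (M2), the term internal to the complement is at least $CY^2-o(1)$. (If (M2) does not apply, then $Y=o(1)$.)

\noindent For large $k$ and $Q$, and $3\le t\le t_f$, we obtain
\begin{gather}
|\dot Z-Z(1+u-aZ-CY)|\le\epsilon^4,\label{Z}\\
\dot Y\le Y(1-CY-CZ)+2\epsilon,\label{Y}\\
\frac1Q\sum_{i\notin J}|m_i-CZ|\le2CY+\epsilon.\label{m}
\end{gather}
The last line uses the column sums in (M1), and Eq.~(\ref{quasi}) together with $\nu_i\ge\epsilon/Q$.

The clique harms the others at rate $CZ$ but itself only at rate $aZ$. To show that it takes over, consider the Lipschitz function of time
\begin{equation}
\Phi=\ln\min(Z,Z_1)-\ln\max(Y,y_0).
\end{equation}
It is maximal exactly when $Z\ge Z_1$ and $Y\le y_0$. Otherwise Eqs.~(\ref{Z}) and (\ref{Y}) give, at almost every time,
\begin{equation}
\dot\Phi\ge
\begin{cases}
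2\epsilon/y_0-\epsilon^4/Z,&Z<Z_1,\ Y>y_0,\\
g-\epsilon^4/Z,&Z<Z_1,\ Y\le y_0,\\
2g-2\epsilon/y_0,&Z\ge Z_1,\ Y>y_0.
\end{cases}
\end{equation}
We have $Z\ge y_0e^\Phi$ and $e^{-\Phi(3)}=O(\epsilon^{-2})$. So $\epsilon^4/Z=O(\epsilon^2)$ as long as $\Phi\ge\Phi(3)-1$, and then all three bounds exceed $\epsilon/y_0$. Hence $\Phi$ never decreases. It reaches its maximum by a time $t_1=O(\epsilon^{-1}\ln(1/\epsilon))$, the same for all initial states, and stays there.

Put $\tau=g^{-1}\ln(1/\epsilon)$ and $t_f=t_1+3\tau$. After $t_1$ we have $u=0$ and $\dot Y\le-2gY+2\epsilon$, so $Y=O(\epsilon)$ from time $t_1+\tau$ on. Equation~(\ref{Z}) then becomes
\begin{equation}
\frac{d}{dt}\frac1Z=a-\frac1Z+O(\epsilon),
\end{equation}
so $CZ=d+O(\epsilon)$ from time $t_1+2\tau$ on. By Eq.~(\ref{m}),
\begin{equation}
\frac1Q\sum_{i\notin J}|m_i(t)-d|=O(\epsilon)\quad{\rm for}\ t_f-\tau\le t\le t_f .
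\label{flat}
\end{equation}

The total cost after $t=2$ is $O(\epsilon^2+\epsilon^3t_f)=O(\epsilon\Delta)$. In these stages only $k$ species are forced, with $h_j/x_j\le(1+D_j)/(t-2)$ during the pulse and $h_j/x_j\le1$ afterwards. The second term in Eq.~(\ref{cost}) is therefore $O(\ell^2)$. Since $K\epsilon=\lambda Q$, we conclude that
\begin{equation}
R\le B_1\Delta Q
\label{R}
\end{equation}
for every initial state with $X\le\ell^3$.

{\bf Counting Patterns} A single species with birth rate one, immigration rate $\lambda$ and constant death rate $d>1$ has the negative binomial steady state
\begin{equation}
\Pr(n^\circ=n)=(1-1/d)^\lambda\,\frac{(\lambda)_n}{n!}\,d^{-n},
\end{equation}
where $(\lambda)_n$ is the rising factorial. The probability $r(d)$ that $n^\circ\ge n_*$ is continuous in $d$. It tends to one as $d\to1$ and to zero as $d\to\infty$. Let $H$ be the binary entropy and $s_d=H(r(d))$. We choose $I$ so that $s_d$ takes every value in $[s/2,\ln2]$ on it.

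During the last interval of length $\tau$, couple each $n_i$, $i\notin J$, in the reference process to a stationary copy of $n^\circ$, making the two jump together as often as possible. Then $f_i=\langle|n_i-n^\circ|\rangle$ obeys
\begin{equation}
\dot f_i\le(1-m_i)f_i+|m_i-d|\,\langle n^\circ\rangle .
\end{equation}
Let $\eta_i$ be the integral of $|m_i-d|$ over this interval. By Eq.~(\ref{flat}), $\sum_i\eta_i=O(\Delta Q)$, so only $O(\Delta Q)$ species have $\eta_i>1$. For the others, since $e^{-(d-1)\tau}\le\epsilon$,
\begin{equation}
f_i(t_f)\le e\big[\epsilon f_i(t_f-\tau)+\eta_i\langle n^\circ\rangle\big].
\end{equation}
The initial values sum to at most $KY+Q\langle n^\circ\rangle$, which is a bounded multiple of $Q$ because $Y=O(\epsilon)$. The final pattern of the reference process therefore has a product law $\mu$ whose marginals $r_i$ satisfy
\begin{equation}
\sum_i|r_i-r(d)|=O(\Delta Q).
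\label{marg}
\end{equation}

Two facts follow, uniformly in the initial state. Both use $|H(q)-H(r(d))|=O(|q-r(d)|)$ for $q\in[0,1]$ and $d\in I$. First, let ${\cal B}$ be the set of patterns whose fraction of ones is within a suitable multiple of $\Delta$ of $r(d)$. This set does not depend on the initial state, and
\begin{equation}
\mu({\cal B})\to1,\qquad|{\cal B}|\le e^{Q(s_d+B_2\Delta)} .
\end{equation}
Second, enlarging $B_2$ if necessary, $-\ln\mu(\xi)$ has mean at least $Q(s_d-B_2\Delta)$ and variance $O(Q)$. Any set of fewer than $e^{Q(s_d-2B_2\Delta)}$ patterns thus has vanishing $\mu$-probability.

Choose $d$ so that $s_d=s-(3B_1+B_2)\Delta$, and let ${\cal A}$ be the set of patterns with $p(\xi)>e^{-sQ}$. Suppose that $|{\cal A}|<e^{Q(s_d-2B_2\Delta)}$. Then $\mu({\cal B}\setminus{\cal A})\ge1/2$ for every initial state with $X\le\ell^3$.

An event with reference probability $P'$ and true probability $P$ obeys $P'\ln(1/P)\le R+\ln2$~\cite{kipnis}. So from each such state the true process is in ${\cal B}\setminus{\cal A}$ at time $t_f$ with probability at least $e^{-2R}/4$. Starting from the steady state, and using Eqs.~(\ref{apriori}) and (\ref{R}), we find
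\begin{equation}
\tfrac18e^{-2B_1\Delta Q}\le p({\cal B}\setminus{\cal A})\le e^{-sQ}|{\cal B}|\le e^{-3B_1\Delta Q}.
\end{equation}
This is false for large $Q$. Hence $S(sQ)\ge Q[s-3(B_1+B_2)\Delta]$, which proves Eq.~(\ref{main}).

For the last part of the theorem, start the construction at time $t-t_f$. On an initially empty island, each $n_i$ is then dominated by a pure birth process with immigration, whose moments do not depend on $Q$. With probability tending to one, $X\le\ell^3$ and, by the third moment, all $n_i\le Q^{1/2}$. The set $U$ is then empty. Since (H2) was used only to remove $U$, the rest of the proof applies unchanged.

{\bf Neutral Model} The theorem is not a consequence of counting alone, as we can see by switching off the disorder. Take $C=1$, $c_{ij}=1$ and $n_*=1$. This is the neutral limit of the model~\cite{ks}. With $N=\sum_in_i$, the weights
\begin{equation}
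\frac{K^N}{N!}\prod_i\frac{(\lambda)_{n_i}}{n_i!}
\end{equation}
satisfy detailed balance. The law of $N$ is the Poisson law of mean $K$ reweighted by $(\lambda Q)_N/N!$. This factor increases with $N$ once $\lambda Q\ge1$, so $\Pr(N<K/2)\le e^{-K/8}$. Given $N$, a specified set of $M$ species is absent with probability
\begin{equation}
\prod_{j=0}^{N-1}\Big(1-\frac{\lambda M}{\lambda Q+j}\Big)\le\Big(1+\frac N{\lambda Q}\Big)^{-\lambda M}.
\end{equation}
For $\kappa>8s$, a pattern with probability above $e^{-sQ}$ therefore lacks at most a fraction $[s+o(1)]/[\lambda\ln(1+1/(2\epsilon))]$ of the species. This fraction vanishes as $\kappa\to\infty$. In the limit where the random network has $S(sQ)/Q\to s$, the reversible one has $S(sQ)/Q\to0$.

The proof shows where the absence of reciprocity enters. By (M3), the species that suppress a resident most strongly feel only average competition in return, so no community is a deep trap. This supports the suggestion of Ref.~\cite{kl} that generic criticality is a non-equilibrium effect, although we have not shown that the law fails for symmetric random couplings.

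The result has limits. It concerns the extensive parts of $S$ and $E$, and our estimates need very large $Q$, so it does not predict the exponents fitted for a few dozen species. We hold $\sigma$ fixed and define patterns by a threshold, whereas Ref.~\cite{kl} scales $\sigma$ as $Q^{-1/2}$ and uses a deterministic quench. For Gamma couplings we have treated late fixed times but not the steady state, and we have not treated integrate-and-fire neurons. Within these limits, the range of competition strengths that gives Zipf's law is the whole half-line $C>0$, so observing the law need not imply that anything has been tuned.

\begin{thebibliography}{99}
\bibitem{mora} T. Mora and W. Bialek, J. Stat. Phys. {\bf 144}, 268 (2011).
\bibitem{tkacik} G. Tka\v{c}ik {\it et al.}, Proc. Natl. Acad. Sci. USA {\bf 112}, 11508 (2015).
\bibitem{kl} D. A. Kessler and H. Levine, arXiv:1508.02414 (2015).
\bibitem{schwab} D. J. Schwab, I. Nemenman, and P. Mehta, Phys. Rev. Lett. {\bf 113}, 068102 (2014).
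\bibitem{aitchison} L. Aitchison, N. Corradi, and P. E. Latham, PLoS Comput. Biol. {\bf 12}, e1005110 (2016).
\bibitem{liu} B. Liu, E. Abdelaleem, and A. Sederberg, arXiv:2612.23510 (2026).
\bibitem{nns} V. Ngampruetikorn, I. Nemenman, and D. J. Schwab, arXiv:2309.13898 (2023).
\bibitem{carcamo} D. P. Carcamo and C. W. Lynn, arXiv:2609.09438 (2026).
\bibitem{cliques} Y. Fried, D. A. Kessler, and N. M. Shnerb, arXiv:1605.07479 (2016).
\bibitem{mallmin} E. Mallmin, A. Traulsen, and S. De Monte, arXiv:2306.11031 (2023).
\bibitem{ks} D. A. Kessler and N. M. Shnerb, Phys. Rev. E {\bf 91}, 042705 (2015).
\bibitem{cgw} F. R. K. Chung, R. L. Graham, and R. M. Wilson, Combinatorica {\bf 9}, 345 (1989).
\bibitem{meyn} S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. {\bf 25}, 518 (1993).
\bibitem{fw} M. I. Freidlin and A. D. Wentzell, {\it Random Perturbations of Dynamical Systems} (Springer, 1984).
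\bibitem{kipnis} C. Kipnis and C. Landim, {\it Scaling Limits of Interacting Particle Systems} (Springer, 1999), Appendix 1.
\bibitem{kendall} D. G. Kendall, Ann. Math. Stat. {\bf 19}, 1 (1948).
\end{thebibliography}

\end{document}
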